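\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Cliques, anticliques and a sharp Ramsey theorem for graph limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of graphs is \emph{$m$-random-like} if its densities of $m$-cliques and $m$-anticliques both tend to $2^{-\binom m2}$. We show that being $m$-random-like for all $m$ in a given set forces quasirandomness if and only if the set is infinite. The positive half comes from a Ramsey theorem with the optimal constant: for every graphon $W$, the largest clique or anticlique in an $n$-vertex sample from $W$ has $(h(W)+o(1))\log_2 n$ vertices, where $2\le h(W)\le\infty$, and $h(W)=2$ only when $W\equiv 1/2$. Consequently, the Ramsey multiplicity conjecture of Erd\H{o}s, although false for every order $m\geq 4$, holds in each convergent sequence for all large $m$. For the negative half we construct sequences which are $m$-random-like for every $m\le M$ and have no clique on $1000M$ vertices. This determines the order of magnitude in a universality question of Hefetz and Tyomkyn, and answers a question of Fox.
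\end{abstract}

\maketitle

\section{Introduction}

How much of the structure of a large graph can be read off from its numbers of cliques and anticliques (independent sets)? Linial and Morgenstern \cite{LM} raised this problem for \emph{$\ell$-universality}, the property of having all $\ell$-vertex graphs as induced subgraphs. Hefetz and Tyomkyn \cite{HT} proved that the random-like numbers of triangles and anti-triangles guarantee $4$-universality, but do not guarantee even a clique of order $10$. They proposed to study larger cliques, where Goodman's formula, their main tool, is not available. That is the subject of this paper.

We begin with some notation. Logarithms are to base $2$. We write $\omega(G)$ and $\alpha(G)$ for the orders of a largest clique and a largest anticlique of $G$, and $\hom(G)$ for the greater of the two. Ramsey numbers are denoted by $R(s,k)$. Let $p_H(G)$ be the proportion of $|H|$-element vertex sets of $G$ that induce a copy of $H$. In a sequence of graphs $\cG=(G_k)_{k=1}^\infty$ the orders are always assumed to tend to infinity, and $p_H(\cG)$ stands for $\lim_k p_H(G_k)$. The sequence is \emph{convergent} if this limit exists for every $H$. It is \emph{$p$-quasirandom} if all the limits are those of the binomial random graph with edge probability $p$, and \emph{quasirandom} means $1/2$-quasirandom. It is $\ell$-universal if all but finitely many $G_k$ are. Following \cite{HT}, we call $\cG$ \emph{$m$-random-like}, or $m$RL, if $p_{K_m}(\cG)=p_{\overline{K_m}}(\cG)=2^{-\binom m2}$.

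\begin{ques}[\cite{HT}]\label{qHT}
If $\cG$ is $m$RL for all $m\le M$, must it be $M$-universal?
\end{ques}

Fox \cite{LM} showed that, for an absolute constant $c>0$ and large $M$, every $M$RL sequence is $cM$-universal. The hypothesis of Question~\ref{qHT} could conceivably give far more. By the theorem of Chung, Graham and Wilson \cite{CGW}, the counts of just two graphs, $K_2$ and $C_4$, force quasirandomness and hence all universalities at once. Our first result determines which collections of clique and anticlique counts have this power.

\begin{thm}\label{thmdich}
For a set $\mathcal S$ of integers greater than $1$ the following are equivalent.
\begin{itemize}
\item[(i)] $\mathcal S$ is infinite.
\item[(ii)] Every sequence that is $m$RL for all $m\in\mathcal S$ is quasirandom.
\item[(iii)] Every sequence that is $m$RL for all $m\in\mathcal S$ is $\ell$-universal for every $\ell$.
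\end{itemize}
\end{thm}

The implication from (i) to (ii) is a consequence of a Ramsey theorem. Recall that every $n$-vertex graph has $\hom(G)\geq\frac12\log n$ \cite{ESz}, while the random graph has $\hom(G)\le(2+o(1))\log n$ \cite{Er47}. The constant $1/2$ has been improved \cite{CGMS}, but the true constant is unknown, and so is its existence. We show that for samples from a graph limit the constant exists, determine its least value, and identify the extremal case. A \emph{graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. The sample $G(n,W)$ is obtained by choosing independent uniform points $x_1,\dots,x_n\in[0,1]$ and joining each pair $ij$ independently with probability $W(x_i,x_j)$.

\begin{thm}\label{thmramsey}
For every graphon $W$ the ratio $\hom(G(n,W))/\log n$ converges in probability to a constant $h(W)\in[2,\infty]$. Moreover, $h(W)=2$ if and only if $W=1/2$ almost everywhere.
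\end{thm}

The closest earlier work is due to Dole\v{z}al, Hladk\'y and M\'ath\'e \cite{DHM}. They determined the limit of $\omega(G(n,W))/\log n$ when $W$ is bounded away from $0$, which gives the existence of $h(W)$ when $W$ is bounded away from both $0$ and $1$. They also showed that for general $W$ the clique number may oscillate between almost bounded and almost linear. Theorem~\ref{thmramsey} makes no assumption on $W$. This matters here, since the standard examples with few cliques and anticliques are blow-ups, whose limits take only the values $0$ and $1$.

Erd\H{o}s \cite{Er62} conjectured that $p_{K_m}(\cG)+p_{\overline{K_m}}(\cG)\geq 2^{1-\binom m2}$ always holds, and Thomason \cite{Th} found a counterexample for each $m\geq 4$. Theorem~\ref{thmramsey} implies that no convergent sequence is a counterexample for infinitely many $m$. In fact, any departure from quasirandomness eventually costs a factor exponential in $m^2$.

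\begin{cor}\label{corerdos}
If $\cG$ is convergent and not quasirandom, then there is an $\epsilon>0$ such that, for all sufficiently large $m$,
$$
p_{K_m}(\cG)+p_{\overline{K_m}}(\cG)\geq 2^{-(1/2-\epsilon)m^2}.
$$
\end{cor}

There is also a consequence for finite graphs, in which the random graph shows that the constant $2$ is optimal.

\begin{cor}\label{corfinite}
For all $\epsilon>0$ and $n_0$ there is an $n_1$ with the following property. For every graph $G$ of order at least $n_1$ there is an $n\in[n_0,n_1]$ such that more than a $(1-\epsilon)$-proportion of the $n$-element vertex sets of $G$ contain a clique or an anticlique of order at least $(2-\epsilon)\log n$.
\end{cor}

Answering a question of Horn, Shapira and Tyomkyn \cite{ST} proved that the densities of all cliques do not force $p$-quasirandomness, for any $0<p<1$. Our method shows that adding the anticliques reverses this for every $p$.

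\begin{thm}\label{thmp}
Let $0<p<1$. If $p_{K_m}(\cG)\le p^{\binom m2}$ and $p_{\overline{K_m}}(\cG)\le (1-p)^{\binom m2}$ for all sufficiently large $m$, then $\cG$ is $p$-quasirandom.
\end{thm}

We now turn to finite sets of orders. Here $\cG$ has to satisfy about $2M$ equations exactly, and these include equality in Goodman's bound. Our last theorem shows that this can be achieved with a clique number linear in $M$, which is clearly the least possible order of magnitude.

\begin{thm}\label{thmconstr}
For every $M\geq 4$ there is a sequence of $K_{1000M}$-free graphs which is $m$RL for every $m\le M$.
\end{thm}

Let $u(M)$ be the largest $\ell$ such that the hypothesis of Question~\ref{qHT} implies $\ell$-universality. Together with Fox's bound, Theorem~\ref{thmconstr} gives
$$
u(M)=\Theta(M).
$$
It also answers a question of Fox \cite{LM}, who asked whether having few $k$-cliques and $k$-anticliques can imply $\ell$-universality only for $\ell=O(k)$. Finally, either the sequence in Theorem~\ref{thmconstr} or its complement avoids any given induced subgraph on at least $R(1000M,1000M)$ vertices. The corresponding statement for $M=3$, with $R(10,10)$, is the second main result of \cite{HT}.

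Section~\ref{secprelim} collects the facts we need about graph limits and defines the parameter that governs $h(W)$. Theorem~\ref{thmramsey} is proved in Section~\ref{secramsey}, and its consequences are derived in Section~\ref{secforce}. Section~\ref{secconstr} contains the construction for Theorem~\ref{thmconstr}. We close with some open problems in Section~\ref{secdisc}.

\section{Preliminaries}\label{secprelim}

Let $p_H(W)$ be the probability that $G(|H|,W)$ is isomorphic to $H$. A sequence $\cG$ \emph{converges to} $W$ if $p_H(\cG)=p_H(W)$ for all $H$. We use two results of Lov\'asz and Szegedy \cite{LS}: every sequence of graphs has a subsequence converging to a graphon, and the samples $G(n,W)$ converge to $W$ with probability one. The latter remains true if $[0,1]$ is replaced by any probability space. Note that the complement of $G(n,W)$ is distributed as $G(n,1-W)$. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

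For $c>0$, call a tuple $(\xi_1,\dots,\xi_r)\in[0,1]^r$ \emph{$c$-admissible} for $W$ if
\begin{equation}\label{eqadm}
\prod_{a,b\in I,\ a<b}W(\xi_a,\xi_b)\geq 2^{-r|I|/c}\qquad\text{for every } I\subseteq[r].
\end{equation}
Let $\kappa(W)\in[0,\infty]$ be the supremum of all $c$ such that, for infinitely many $r$, the $c$-admissible $r$-tuples have positive measure. If there is no such $c$, put $\kappa(W)=0$. This definition is modelled on a formula from \cite{DHM}. For the constant graphon $p$, condition \eqref{eqadm} says that $\frac{r-1}{2}\log(1/p)\le r/c$, so
\begin{equation}\label{eqconst}
\kappa(p)=\frac{2}{\log(1/p)}.
\end{equation}
We will show that $h(W)=\max\{\kappa(W),\kappa(1-W)\}$. One inequality is a first moment calculation.

\begin{lemma}\label{lemupper}
If $c>\kappa(W)$, then a.a.s.\ $\omega(G(n,W))<c\log n$.
\end{lemma}

\begin{proof}
Fix $c'$ with $\kappa(W)<c'<c$ and let $r=\lceil c\log n\rceil$. For large $n$ the $c'$-admissible $r$-tuples form a null set. Hence, with probability one, every clique of order $r$ contains a non-empty clique $I$ with
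$$
\prod_{i,j\in I,\ i<j}W(x_i,x_j)<n^{-|I|c/c'}.
$$
Given $x_1,\dots,x_n$, the expected number of such cliques $I$ is at most $\sum_{i\geq1}n^{i(1-c/c')}=o(1)$.
\end{proof}

\section{Proof of Theorem \ref{thmramsey}}\label{secramsey}

An admissible tuple gives $r$ short intervals between which $W$ is large on most pairs. We would like to build a clique with about $(c/r)\log n$ vertices from each interval. There are two obstacles. We know nothing about $W$ inside the intervals, and $W$ may vanish on a small but fixed proportion of the pairs between them. The next lemma deals with both. It combines Ramsey's theorem with the pigeonhole step from the proof of the Erd\H{o}s--Stone theorem \cite{ESt}.

\begin{lemma}\label{lemskeleton}
For all $r\geq2$ and $0<\beta<1$ there is a $\delta>0$ such that the following holds for all positive integers $s$, $k$ and $N\geq 2^{s+2}R(s,k)$. Let $X_1,\dots,X_r$ be disjoint sets of size $N$, each carrying a graph with no anticlique of order $k$. Suppose that at most $\delta N^2$ of the pairs joining different sets are declared bad. Then there are cliques $C_a\subseteq X_a$ with $(1-\beta)s\le|C_a|\le s$ whose union contains no bad pair.
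\end{lemma}

\begin{proof}
Choose $\eta>0$ with $r\eta\le\beta$ and $(er/\eta)^\eta\le2$, and put $\delta=\eta/(16r)$. Call a vertex \emph{light} if it lies in at most $\eta N/(4r)$ bad pairs. All but at most $8r\delta N/\eta=N/2$ vertices are light.

We treat $X_1,\dots,X_r$ in turn. Suppose that we have cliques $C_1,\dots,C_{a-1}$, each consisting of at most $s$ light vertices, whose union $C$ contains no bad pair. At most $\eta sN/4$ bad pairs meet $C$, so at most $N/4$ vertices of $X_a$ have more than $\eta s$ bad partners in $C$. This leaves at least $N/4$ light vertices of $X_a$ with at most $\eta s$ bad partners in $C$. Since $|C|\le rs$, the number of subsets of $C$ of size at most $\eta s$ is at most $(er/\eta)^{\eta s}\le2^s$. Therefore some $R(s,k)$ of these vertices have the same set $D$ of bad partners in $C$. Among them we find a clique $C_a$ of order $s$. We delete $D$ from the earlier cliques and continue. Altogether at most $r\eta s\le\beta s$ vertices are deleted.
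\end{proof}

We apply Lemma~\ref{lemskeleton} to small random subsets of the sample. The resulting sets are spread out so evenly that a weighted second moment argument finds one of them in which all the remaining edges are present.

\begin{prop}\label{proplower}
Let $0<c<\kappa(W)$ and $K>0$. Then a.a.s.\ $G(n,W)$ has a clique of order at least $c\log n$ or an anticlique of order at least $K\log n$.
\end{prop}

\begin{proof}
\emph{Step 1: the parameters.} Take $c_1>c$ such that the $c_1$-admissible $r$-tuples have positive measure for infinitely many $r$. Fix $c_2\in(c,c_1)$, and then $\beta\in(0,1/3)$ so small that $c':=c/(1-\beta)$ satisfies $c'/c_2\le1-3\beta$. Among the above values of $r$ choose one with $r\ge2$ and
$$
\frac{c'}{r}\log\left(2e\left(1+\frac{Kr}{c'}\right)\right)<\beta .
$$
Let $\delta$ be given by Lemma~\ref{lemskeleton}, and put
$$
s=\left\lceil (c'/r)\log n\right\rceil,\qquad k=\lceil K\log n\rceil,\qquad N=\lceil n^\beta\rceil .
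$$
The Erd\H{o}s--Szekeres bound \cite{ESz} gives $R(s,k)\le\binom{s+k}{s}\le(e(1+k/s))^s$. By the choice of $r$, it follows that $N\geq2^{s+2}R(s,k)$ for large $n$.

By Lebesgue's differentiation theorem, there is a $c_1$-admissible tuple of distinct points $\xi_1,\dots,\xi_r\in(0,1)$ such that every $(\xi_a,\xi_b)$ with $a<b$ is a Lebesgue point of $W$. Put $w_{ab}=2^{1/c_1-1/c_2}W(\xi_a,\xi_b)$. By \eqref{eqadm} we have $0<w_{ab}<W(\xi_a,\xi_b)$ and
\begin{equation}\label{eqw}
\sum_{a,b\in I,\ a<b}\log(1/w_{ab})\le \frac{r|I|}{c_2}\qquad\text{for every }I\subseteq[r].
\end{equation}
Choose disjoint intervals $J_a\subseteq[0,1]$ of a common length $\lambda$, centred at the points $\xi_a$, so short that $W<w_{ab}$ on at most a $\delta/(2r^2)$-proportion of $J_a\times J_b$ for all $a<b$.

\medskip
\emph{Step 2: a random candidate.} Reveal the points $x_1,\dots,x_n$ and let $V_a=\{i: x_i\in J_a\}$. For $a<b$, a pair $ij$ with $i\in V_a$ and $j\in V_b$ is a \emph{cross pair}, and it is \emph{bad} if $W(x_i,x_j)<w_{ab}$. By Chebyshev's inequality, a.a.s.\ each $V_a$ has at least $\lambda n/2$ elements and at most a $\delta/r^2$-proportion of each $V_a\times V_b$ is bad. Assume this, and reveal the edges inside the sets $V_a$. If one of these sets contains an anticlique of order $k$ we are done, so assume that none does.

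Choose uniformly random $N$-element sets $X_a\subseteq V_a$ independently. The expected number of bad pairs between them is at most $\delta N^2/2$, so Lemma~\ref{lemskeleton} applies with probability at least $1/2$. Condition on this event and let $C$ be the union of the cliques that the lemma provides. The distribution of $C$ depends only on what has been revealed. We have $c\log n\le|C|\le rs$ and, for large $n$ and every non-empty set $T$,
\begin{equation}\label{eqspread}
\PP(T\subseteq C)\le2\left(\frac{2N}{\lambda n}\right)^{|T|}\le n^{-(1-3\beta/2)|T|}.
\end{equation}

Let $\pi(T)$ be the product of $W(x_i,x_j)$ over the cross pairs in $T$. Suppose that $T$ lies in a possible value of $C$, and put $t_a=|T\cap V_a|\le s$. Take the expectation of \eqref{eqw} over a random set $I$ which contains each $a$ independently with probability $t_a/s$. As $T$ contains no bad pair, we obtain for large $n$
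\begin{equation}\label{eqpi}
\log\frac1{\pi(T)}\le\sum_{a<b}t_at_b\log(1/w_{ab})\le\frac{rs|T|}{c_2}\le(1-2\beta)|T|\log n .
\end{equation}

\medskip
\emph{Step 3: the cross pairs.} Now reveal the edges among the cross pairs and set
$$
Z=\E_C\left[\frac{\mathbf 1(\text{every cross pair in $C$ is an edge})}{\pi(C)}\right].
$$
With respect to these edges, $\E Z=1$. If $C'$ is an independent copy of $C$, then \eqref{eqspread} and \eqref{eqpi} give
$$
\E Z^2=\E_{C,C'}\frac{1}{\pi(C\cap C')}\le\E_C\sum_{T\subseteq C}\frac{\PP(T\subseteq C')}{\pi(T)}\le\left(1+n^{-\beta/2}\right)^{rs}=1+o(1).
$$
Hence a.a.s.\ $Z>0$, in which case some possible value of $C$ is a clique.
\end{proof}

It remains to show that a non-constant graphon gains in at least one of the two colours.

\begin{lemma}\label{lemrigid}
Let $0<p<1$. Unless $W=p$ almost everywhere, we have $\kappa(W)>\kappa(p)$ or $\kappa(1-W)>\kappa(1-p)$.
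\end{lemma}

\begin{proof}
Replacing $(W,p)$ by $(1-W,1-p)$ if necessary, we may assume that the set $\{W\geq w\}$ has positive measure for some $w\in(p,1)$. Choose $v\in(0,p)$ with $vw>p^2$. Call a tuple \emph{sparse} if $W<v$ on all of its pairs.

If the sparse $r$-tuples have positive measure for every $r$, then
$$
\kappa(1-W)\geq\kappa(1-v)>\kappa(1-p).
$$
So suppose that the sparse $r_0$-tuples form a null set. Fix $j$ and let $L=R(j,r_0)$. By two applications of Jensen's inequality, the tuples $(x_1,\dots,x_L,y_1,\dots,y_L)$ with $W(x_a,y_b)\geq w$ for all $a,b$ have positive measure. Almost none of them contains a sparse $r_0$-tuple. By Ramsey's theorem we can then select $j$ of the points $x_a$ with $W\geq v$ on all their pairs, and likewise $j$ of the points $y_b$.

Since there are only finitely many ways to make the selection, we obtain a set of $2j$-tuples of positive measure in which $W\geq v$ inside each half and $W\geq w$ between the halves. If $I$ has $i_1$ elements in the first half and $i_2$ in the second, then the sum of $\log(1/W)$ over the pairs of $I$ is at most
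$$
\frac{i_1^2+i_2^2}{2}\log\frac1v+i_1i_2\log\frac1w\le\frac{j|I|}{2}\log\frac1{vw}.
$$
These tuples are therefore $c$-admissible with $c=4/\log(1/(vw))$. As $j$ was arbitrary, \eqref{eqconst} gives $\kappa(W)\geq c>\kappa(p)$.
\end{proof}

Put $h(W)=\max\{\kappa(W),\kappa(1-W)\}$. Apply Lemma~\ref{lemupper}, and Proposition~\ref{proplower} with $K=c$, to both $W$ and $1-W$. This shows that $\hom(G(n,W))/\log n$ tends to $h(W)$ in probability. By \eqref{eqconst} and Lemma~\ref{lemrigid}, we have $h(W)=2$ if $W=1/2$ almost everywhere, and $h(W)>2$ otherwise. Theorem~\ref{thmramsey} is proved.

\section{Forcing quasirandomness}\label{secforce}

\begin{proof}[Proof of Corollary~\ref{corerdos}]
The sequence converges to a graphon $W$ which is not almost everywhere $1/2$, so we may fix $c$ with $2<c<h(W)$. Let $m$ be large and $n=\lceil2^{m/c}\rceil$. By Theorem~\ref{thmramsey}, we have $\hom(G(n,W))\geq m$ with probability at least $1/2$. Therefore
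$$
\frac12\le\binom nm\left(p_{K_m}(W)+p_{\overline{K_m}}(W)\right).
$$
Since $\binom nm\le 2^{m+m^2/c}/m!\le\frac12\cdot2^{m^2/c}$, the assertion holds with $\epsilon=1/2-1/c$.
\end{proof}

A sequence that is not quasirandom has a convergent subsequence that is not quasirandom. By Corollary~\ref{corerdos}, it is thus $m$RL for only finitely many $m$. This proves that (i) implies (ii) in Theorem~\ref{thmdich}. It is clear that (ii) implies (iii), and Theorem~\ref{thmconstr} shows that (iii) implies (i).

\begin{proof}[Proof of Corollary~\ref{corfinite}]
If the statement fails for some $\epsilon$ and $n_0$, take a counterexample $G_k$ for each value $n_1=k$. A subsequence of these graphs converges to a graphon $W$. For every fixed $n\geq n_0$, passing to the limit gives
$$
\PP\big(\hom(G(n,W))\geq(2-\epsilon)\log n\big)\le1-\epsilon .
$$
This contradicts Theorem~\ref{thmramsey}.
\end{proof}

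\begin{proof}[Proof of Theorem~\ref{thmp}]
It suffices to show that the limit $W$ of any convergent subsequence equals $p$ almost everywhere. If it does not, then by Lemma~\ref{lemrigid} and symmetry we may assume that $\kappa(p)<c<\kappa(W)$ for some $c$. Fix $K>\kappa(1-p)$. For $m=\lceil c\log n\rceil$ the expected number of $m$-cliques in $G(n,W)$ is at most $n^mp^{\binom m2}=o(1)$. In the same way, a.a.s.\ there is no anticlique of order $\lceil K\log n\rceil$. This contradicts Proposition~\ref{proplower}.
\end{proof}

\section{A construction without large cliques}\label{secconstr}

In this section we prove Theorem~\ref{thmconstr}. As in the constructions of \cite{CGW} and \cite{HT}, we take two structured graphs and join them at random. The two graphs come from a quadratic form over $\F_2$, an idea that goes back to Thomason \cite{Th}, and neither has a large clique. We are therefore free to choose the probabilities of the edges between them. We will make these depend on one parameter for each equation that has to be satisfied.

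Fix $M\geq4$ and put
$$
\epsilon=2^{-60M},\qquad d=210M,\qquad q=2^{-d}=\epsilon^{7/2}.
$$
For $u=(u',u'')$ and $v=(v',v'')$ in $V=\F_2^d\times\F_2^d$ let
$$
Q(u)=u'\cdot u'',\qquad B(u,v)=u'\cdot v''+v'\cdot u''=Q(u+v)+Q(u)+Q(v).
$$

\begin{lemma}\label{lemgauss}
If $S$ is a symmetric $m\times m$ matrix over $\F_2$ and $u_1,\dots,u_m\in V$ are independent and uniform, then
$$
\E\,(-1)^{\sum_{i<j}S_{ij}B(u_i,u_j)+\sum_iS_{ii}Q(u_i)}=q^{\rk S}.
$$
\end{lemma}

\begin{proof}
The exponent equals $\sum_{i,j}S_{ij}\,u_i'\cdot u_j''$. Averaging over the vectors $u_i'$ leaves the probability that $\sum_jS_{ij}u_j''=0$ for every $i$, which is $2^{-d\rk S}$.
\end{proof}

A symmetric matrix of rank one over $\F_2$ is the indicator of $Z\times Z$ for a non-empty set $Z$. Thus only cliques can have weight $q$, and all other graphs with an edge have weight at most $q^2$. This is what will allow us to adjust the equations separately.

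Let $F_{k,0}=K_k$, and for $j\in\{2,3\}$ let $F_{k,j}$ be $K_k$ together with one further vertex of degree $j$. Our parameters are indexed by
$$
\cJ=\{(3,0),(4,0),(3,2)\}\cup\{(k,j):4\le k\le M-1,\ j\in\{2,3\}\}.
$$
The \emph{type} of a graph is the pair $(m,\pi)$, where $m$ is its order and $\pi\in\{0,1\}$ is the parity of its number of edges. Observe that the graphs $F_{k,j}$ with $(k,j)\in\cJ$ realise each type in
$$
\mathcal I=\{(3,1)\}\cup\{(m,\pi):4\le m\le M,\ \pi\in\{0,1\}\}
$$
exactly once. Let $\Theta=[-2^{-5M},2^{-5M}]^{\cJ}$. For $\theta\in\Theta$ we put $\theta_{k,j}=0$ whenever $(k,j)\notin\cJ$.

\begin{lemma}\label{lemmoments}
Let $a$ and $b$ be the cosines of two independent uniform angles. For every $\theta\in\Theta$ there is a polynomial $g$, depending linearly on $\theta$, such that $|g|\le1$ on $[-1,1]^2$ and
$$
\E\left[g(a,b)\,a^{k-1-j}b^j\right]=\theta_{k,j}\qquad\text{whenever } 0\le j<k\le M.
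$$
In particular, $\E[g]=\E[ga]=\E[gb]=0$.
\end{lemma}

\begin{proof}
Let $T_n$ be the Chebyshev polynomials, and put $\gamma_0=1$ and $\gamma_n=2$ for $n\geq1$. By orthogonality, every polynomial $f$ of degree at most $M$ equals $\sum_{n\le M}\gamma_n\E[f(a)T_n(a)]\,T_n$. Write $\tau_{n,i}$ for the coefficient of $x^i$ in $T_n$ and let $h_i=\sum_{n\le M}\gamma_n\tau_{n,i}T_n$. Then $\E[f(a)h_i(a)]$ is the coefficient of $x^i$ in $f$. The recurrence $T_{n+1}=2xT_n-T_{n-1}$ gives $|\tau_{n,i}|\le3^n$, so $|h_i|\le3^{M+1}$ on $[-1,1]$. The polynomial
$$
g(a,b)=\sum_{(k,j)\in\cJ}\theta_{k,j}\,h_{k-1-j}(a)h_j(b)
$$
has the required moments, and $|g|\le2M\cdot9^{M+1}\cdot2^{-5M}\le1$.
\end{proof}

We can now define the graphon. Its vertex space consists of two parts $X$ and $Y$, each of probability $1/2$. Points of $X$ have coordinates $(u,\sigma,\phi)$ and points of $Y$ have coordinates $(u,v,\sigma,a,b,\psi)$. Under the \emph{reference measure} all coordinates are independent and distributed as follows:
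\begin{itemize}
\item $u$ and $v$ are uniform in $V$, and $\sigma$ and $\phi$ are uniform in $\{-1,1\}$;
\item $a$ and $b$ are as in Lemma~\ref{lemmoments};
\item $\psi$ equals $1$ with probability $1/3$ and $-1/2$ otherwise, so that $\E\psi=0$, $\E\psi^2=1/2$ and $\E\psi^3=1/4$.
\end{itemize}
On $X$ we use the reference measure. On $Y$ we use the measure with density
\begin{equation}\label{eqdensity}
1+(-1)^{Q(u)}g(a,b)
\end{equation}
with respect to it, which is a probability measure by Lemma~\ref{lemmoments}. Let $W=(1+U)/2$, where the symmetric function $U$ is given, for $x,x'\in X$ and $y,y'\in Y$, by
\begin{align}
U(x,x')&=-\sigma_x\sigma_{x'}(-1)^{B(u_x,u_{x'})},\qquad
U(y,y')=-\sigma_y\sigma_{y'}(-1)^{B(v_y,v_{y'})},\notag\\
U(x,y)&=P(x,y)(-1)^{B(u_x,u_y)+Q(u_x)}-qP(x,y)(-1)^{Q(u_y)}+\epsilon\phi_x\psi_y .\label{eqcross}
\end{align}
Here $P(x,y)=\mathbf 1(\sigma_x=1)(a_y+b_y\phi_x)/8$. Since $|U|\le1$, the values of $W$ lie in $[0,1]$.

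\begin{lemma}\label{lemclique}
For every $\theta\in\Theta$, the cliques of $G(n,W)$ have at most $4d+4<1000M$ vertices.
\end{lemma}

\begin{proof}
Consider a clique of order $\ell$ whose points lie in $X$, and write $\sigma_i=(-1)^{s_i}$. On $X\times X$ the function $W$ takes only the values $0$ and $1$, so $B(u_i,u_j)=1+s_i+s_j$ for $i\neq j$. Also $B(u_i,u_i)=0$. Thus the $\ell\times\ell$ matrix with entries $B(u_i,u_j)+(1+s_i)+s_j$ is the identity. Its rank is at most $2d+2$, whence $\ell\le2d+2$. The same argument applies to $Y$.
\end{proof}

For a graph $F$ let $t(F)=\E\prod_{ij\in E(F)}U(z_i,z_j)$, where the $z_i$ are independent random points of $X\cup Y$. Let $\Sigma_{m,\pi}$ be the sum of $t(F)$ over all graphs of type $(m,\pi)$ on the vertex set $[m]$ that have no isolated vertex. Expanding $\prod_{i<j}(1\pm U(z_i,z_j))$ gives
\begin{equation}\label{eqexpand}
\begin{aligned}
2^{\binom m2}p_{K_m}(W)&=1+\sum_{i=2}^m\binom mi(\Sigma_{i,0}+\Sigma_{i,1}),\\
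2^{\binom m2}p_{\overline{K_m}}(W)&=1+\sum_{i=2}^m\binom mi(\Sigma_{i,0}-\Sigma_{i,1}).
\end{aligned}
\end{equation}
We want all the sums $\Sigma_{m,\pi}$ with $2\le m\le M$ to vanish.

First, $U(z,\cdot)$ has mean zero for every $z$. Inside $X$ and inside $Y$ this follows by averaging over $\sigma$. The last summand of \eqref{eqcross} has mean zero in either variable. The first two summands cancel when averaged over $u_x$, because
$$
\E_{u_x}(-1)^{B(u_x,u_y)+Q(u_x)}=\E_{u_x}(-1)^{Q(u_x+u_y)+Q(u_y)}=q(-1)^{Q(u_y)}.
$$
Each of them vanishes when averaged over $y$, because $a$, $b$, $ga$ and $gb$ have reference mean zero. It follows that $t(F)=0$ if $F$ has a vertex of degree one. Hence $\Sigma_{2,0}=\Sigma_{2,1}=\Sigma_{3,0}=0$, and only the types in $\mathcal I$ remain.

\begin{lemma}\label{lemmain}
Let $(k,j)\in\cJ$ and let $(m,\pi)$ be the type of $F_{k,j}$. Then, for all $\theta\in\Theta$,
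$$
\Sigma_{m,\pi}=q\epsilon^j\big(\lambda_{k,j}\theta_{k,j}+\Delta_{k,j}(\theta)\big),
$$
where $\lambda_{k,j}$ is a constant with $|\lambda_{k,j}|\geq2^{-5M}$ and $\Delta_{k,j}$ is a polynomial with $|\Delta_{k,j}(\theta)|\le2^{18-16M}$.
\end{lemma}

\begin{proof}
We expand $\Sigma_{m,\pi}$ into \emph{terms}. A term is specified by
\begin{itemize}
\item a graph $F$ of type $(m,\pi)$ on $[m]$ without isolated vertices;
\item an assignment of each vertex to $X$ or $Y$;
\item for every edge between the two sides, one of the three summands of \eqref{eqcross}, according to which we call it a \emph{main}, \emph{correction} or \emph{small} edge;
\item for every $Y$-vertex, one of the two summands of \eqref{eqdensity}; the vertex is \emph{marked} if the second is chosen.
\end{itemize}
The value of a term is $2^{-m}$ times the reference expectation of the corresponding product. It is a polynomial in $\theta$.

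The product depends on the coordinates $u_i$ only through a sign as in Lemma~\ref{lemgauss}. The off-diagonal entries of its matrix $S$ record the main edges and the edges inside $X$. The diagonal entry of an $X$-vertex is the parity of its number of main edges. That of a $Y$-vertex is the parity of its number of correction edges, plus one if it is marked. Similarly, the dependence on the coordinates $v_i$ is described by the adjacency matrix $S'$ of the edges inside $Y$. Let $f$ be the number of small edges and put
$$
\rho=\rk S+\rk S'+\text{(the number of correction edges)}.
$$
As $|P|$, $|g|$ and $|\psi|$ are at most $1$, Lemma~\ref{lemgauss} shows that the term is at most $2^{-m}q^\rho\epsilon^f$ in absolute value.

Given the assignment to $X$ and $Y$, a term is determined by $S$, $S'$ and the sets of correction and small edges. There are at most $4^{mi}$ matrices of rank $i$, at most $4^{mi}$ sets of $i$ edges, and at most $3^\rho$ ways of splitting $\rho$ into three summands. So for each assignment there are at most $L^{\rho+f}$ terms with given $\rho$ and $f$, where $L=4^{M+1}$. Since $Lq\le L\epsilon\le1/2$, the absolute values of all terms with $\rho\geq\rho_0$ and $f\geq f_0$ sum to at most
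\begin{equation}\label{eqtail}
4(Lq)^{\rho_0}(L\epsilon)^{f_0}.
\end{equation}
We divide the terms into three classes.

\medskip
\emph{Case 1: $\rho\geq2$, or $\rho=1$ and $f\geq4$, or $\rho=0$ and $f\geq7$.} By \eqref{eqtail} and $q=\epsilon^{7/2}$, these terms contribute at most $12L^7\epsilon^7\le12L^7q\epsilon^{j+1/2}$ in absolute value.

\medskip
\emph{Case 2: $\rho=0$ and $f\le6$.} All edges are small. Averaging over $\phi$ and $\psi$ shows that in a non-zero term every $X$-vertex has even degree and no $Y$-vertex has degree one. So $F$ is bipartite with minimum degree at least two, $f$ is even, and $4\le m\le f\le6$. The type is therefore $(4,0)$, $(5,0)$ or $(6,0)$, and these are the types of $F_{4,0}$, $F_{4,2}$ and $F_{5,2}$ respectively. In each instance $f\geq j+4$. By \eqref{eqtail}, the contribution is at most $4L^6\epsilon^{j+4}=4L^6q\epsilon^{j+1/2}$ in absolute value.

\medskip
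\emph{Case 3: $\rho=1$ and $f\le3$.} Consider a non-zero term. The matrix $S'$ has zero diagonal, so its rank is not one, and thus $S'=0$. Suppose that there is a correction edge, with end $y$ in $Y$. Then $S=0$, so there are no main edges. The coordinates $a_y,b_y$ occur only in one factor $P$ and possibly in $g$, and the term vanishes by Lemma~\ref{lemmoments}. Hence there is no correction edge, and $S$ is the indicator of $Z\times Z$ for some non-empty set $Z$.

The edges that are not small are now exactly the pairs in $Z$. None of them lies inside $Y$, and every $X$-vertex of $Z$ is in an odd number of main edges. It follows that $Z$ contains exactly one $Y$-vertex $y$, and this is the only marked vertex.

Since $\E\psi=0$, no $Y$-vertex is in exactly one small edge. As $f\le3$, either $f=0$, or $f\in\{2,3\}$ and the small edges form a star centred at a $Y$-vertex $y'$. Since $\E\phi=0$, every leaf of this star lies in $Z$. The leaves are already joined to $y$ by main edges, so $y'\neq y$. As $F$ has no isolated vertices, it is a copy of $F_{z,f}$, where $z=|Z|$.

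Let us average over $\sigma$ and $\phi$ at an $X$-vertex of $Z$. This gives a factor $b_y/16$ if the vertex is a leaf of the star, and $a_y/16$ otherwise. By Lemmas~\ref{lemgauss} and~\ref{lemmoments}, the value of the term is
$$
2^{-m}(-1)^{\binom{z-1}{2}}16^{1-z}\,\E[\psi^f]\,q\epsilon^f\,\theta_{z,f}.
$$
Thus $(z,f)\in\cJ$, and since $F_{z,f}$ has type $(m,\pi)$, we have $(z,f)=(k,j)$. Conversely, there is at least one term of this shape, because $j\le k-1$, and all of them have the displayed value. Their total is $q\epsilon^j\lambda_{k,j}\theta_{k,j}$, with $|\lambda_{k,j}|\geq2^{-m}16^{1-k}/4\geq2^{-5M}$.

\medskip
Cases 1 and 2 give $|\Delta_{k,j}(\theta)|\le16L^7\epsilon^{1/2}=2^{18-16M}$, as required.
\end{proof}

Since $2^{18-11M}\le2^{-5M}$, the continuous map
$$
\theta\longmapsto\big(-\Delta_{k,j}(\theta)/\lambda_{k,j}\big)_{(k,j)\in\cJ}
$$
sends the cube $\Theta$ into itself. By Brouwer's theorem it has a fixed point, and there $\Sigma_{m,\pi}=0$ for all $(m,\pi)\in\mathcal I$. For this choice of $\theta$, the identities \eqref{eqexpand} give
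$$
p_{K_m}(W)=p_{\overline{K_m}}(W)=2^{-\binom m2}\qquad\text{for all }m\le M.
$$
With probability one the samples $G(n,W)$ converge to $W$, and by Lemma~\ref{lemclique} they are $K_{1000M}$-free. This proves Theorem~\ref{thmconstr}, and with it Theorem~\ref{thmdich}.

\section{Discussion}\label{secdisc}

Question~\ref{qHT} asks whether $u(M)\geq M$. We have shown that $u(M)$ grows linearly, but the question itself remains open. We made no effort to optimise the constant in Theorem~\ref{thmconstr}.

\begin{ques}
Does $u(M)/M$ converge, and if so, to what limit?
\end{ques}

In Theorem~\ref{thmramsey} and Corollary~\ref{corerdos} the limit object is fixed before $n$ or $m$ tends to infinity, and the rate of convergence depends on it. These results therefore give no new bounds on $R(m,m)$ or on the minimum of $p_{K_m}+p_{\overline{K_m}}$ for a given $m$. In particular, they are compatible with R\"odl's conjecture that this minimum is $o\big(2^{-\binom m2}\big)$; see \cite{EF} for the present state of that problem. They do show that any family of constructions which beats the random graph for all large $m$ has to keep changing with $m$. It would be interesting to have reasonable bounds on $n_1$ in Corollary~\ref{corfinite}.

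Finally, the proof of Proposition~\ref{proplower} relies on the fact that $R(s,k)=2^{o(k)}$ when $s=o(k)$. With three or more colours, making just one of the clique orders small does not have this effect.

\begin{ques}
Let $r\geq3$ and let $W_1,\dots,W_r$ be graphons with sum $1$. Choose random points $x_1,\dots,x_n$ and give each pair $ij$ colour $a$ independently with probability $W_a(x_i,x_j)$. Is there a.a.s.\ a monochromatic clique of order $(2-o(1))\log n/\log r$?
\end{ques}

\end{document}
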